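\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\hb}{\mathbb H}
\newcommand{\dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assertion}{Assertion}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}

\begin{document}

\title[The range of $\dbar$ on the Hartogs triangle]
{The Range of $\dbar$ on the Hartogs Triangle in $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of a recent paper of Shaw asserts that
$\dbar\colon L^2_{2,0}\to L^2_{2,1}$ does not have closed range on the Hartogs triangle in $\CP^2$. We show that this assertion is false. An estimate in one complex variable proves that the range is closed, and $H^{2,1}_{L^2}$ is isomorphic to the Bergman space of the disk. We then give a short proof that the assertion becomes true when the triangle is replaced by $\{\Re(zw)>0\}\subset\CP^2$, a domain which is also both pseudoconvex and pseudoconcave.
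\end{abstract}

\maketitle

\noindent{\sc Mathematics Subject Classification} (2020): 32W05, 32C35.

\smallskip

\noindent{\sc Keywords}: closed range, $L^2$ Dolbeault cohomology, Hartogs triangle, Fubini--Study metric.

\section{Introduction}

The $L^2$ theory of the Cauchy--Riemann equations rests on the following theorem of H\"ormander \cite{Ho65}, which requires no regularity of the boundary.

\begin{theorem}[\textbf{H\"ormander 1965}]
If $\Omega\subset\C^n$ is bounded and pseudoconvex, then every $\dbar$-closed form in $L^2_{p,q}(\Omega)$, $q>0$, is $\dbar u$ for some $u\in L^2_{p,q-1}(\Omega)$.
\end{theorem}

Here and below $\dbar$ is the weak maximal operator: its domain consists of the $L^2$ forms whose $\dbar$, taken in the sense of distributions, is in $L^2$. Its kernel in $L^2_{p,q}(\Omega)$ modulo its range is denoted by $H^{p,q}_{L^2}(\Omega)$. In $\CP^n$ all norms are those of the Fubini--Study metric, and there is an analogous theorem under a boundary hypothesis (see \cite{HI00} for $C^2$ boundaries and \cite{FS22} for Lipschitz boundaries).

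\begin{theorem}[\textbf{Henkin--Iordan, Fu--Shaw}]\label{th:Lip}
If $\Omega\subsetneq\CP^n$ is a pseudoconvex domain with Lipschitz boundary, then $H^{p,q}_{L^2}(\Omega)=0$ for $q>0$.
\end{theorem}

The standard test case without this hypothesis is the pair of Hartogs triangles
\[
\hb^+=\{[Z_0:Z_1:Z_2] : |Z_1|<|Z_2|\},\qquad
\hb^-=\{[Z_0:Z_1:Z_2] : |Z_1|>|Z_2|\}.
\]
Their common boundary is smooth except at the vertex $[1:0:0]$. Laurent-Thi\'ebaut and Shaw \cite{LS19} proved that the strong $L^2$ cohomology of $\hb^\pm$ in bidegree $(2,1)$ is infinite dimensional, and left open whether the range of $\dbar$ is closed. For the passage from the strong to the weak operator, see \cite{BFLS22}. The following answer is the main theorem of \cite{Sh25}, where it is Theorem 5.1. It has since been quoted in \cite{Ch26,Ta26}, whose proofs do not depend on it.

\begin{assertion}[\textbf{Shaw 2025}]
The range of $\dbar\colon L^2_{2,0}(\hb^+)\to L^2_{2,1}(\hb^+)$ is not closed.
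\end{assertion}

Our original aim was a simpler proof of this assertion. \emph{No proof is possible, because the assertion is false.} We show in Theorem \ref{th:closed} that
\[
\|\Phi\|\le 5\,\|\dbar\Phi\|
\]
for every $(2,0)$-form $\Phi$ in the domain of $\dbar$ on $\hb^\pm$, so the range is closed. The argument in \cite{Sh25} breaks down in Lemma 5.4 there, where a form with values in $\mathcal O(-2)$ is treated as a scalar form.

The purpose of the assertion was to show that closed range can fail on a domain in $\CP^2$ which is both pseudoconvex and pseudoconcave. This conclusion is correct. We prove it in Theorem \ref{th:nonclosed}, in the same bidegree, for the domain $\{\Re(zw)>0\}$. The proof consists of computing the norms of one explicit family of forms. It uses no duality, no Sobolev extension and no existence theorem for $\dbar$.

The closest earlier work is that of J.~Chen \cite{Ch26}, who proved that $H^{1,q}_{L^2}(\hb^\pm)=0$ for $q>0$ and embedded the Bergman space of the disk in $H^{2,1}_{L^2}(\hb^+)$. For the embedding he compares the metric with a diagonal one and restricts forms to the lines through the vertex. We use the same lines. What we add is a uniform estimate on them, which gives closed range and shows that his embedding is onto. A Stein domain with non-closed range in bidegree $(2,1)$, in a different compact surface, was found by Chakrabarti and Shaw \cite{CS15}.

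Section \ref{sec:norms} records the formulas for the norms. Section \ref{sec:closed} disproves the assertion, computes $H^{2,1}_{L^2}(\hb^\pm)$ and examines the argument of \cite{Sh25}. Section \ref{sec:nonclosed} contains the non-closed range theorem and is independent of Section \ref{sec:closed}. Two questions are raised in Section \ref{sec:problems}.

\section{$L^2$ norms of forms on domains in $\CP^2$}\label{sec:norms}

We work in the chart $\{Z_2\ne0\}=\C^2$ and put
\[
z=Z_0/Z_2,\qquad w=Z_1/Z_2,\qquad \sigma=1+|z|^2,\qquad \rho=1+|z|^2+|w|^2 .
\]
Then $\hb^+=\C\times D$, where $D$ is the unit disk. Lebesgue measure is denoted by $dA$ on $\C$ and by $dV$ on $\C^2$.

With $(z_1,z_2)=(z,w)$, the Fubini--Study metric $\omega=i\partial\dbar\log\rho$ has the matrix $\rho^{-2}(\rho\delta_{jk}-\bar z_jz_k)$. Its determinant is $\rho^{-3}$ and its inverse is $\rho(\delta_{jk}+\bar z_jz_k)$. With the usual normalization of constants, we get $dV_\omega=\rho^{-3}dV$, $|dz\wedge dw|_\omega^2=\rho^3$, and
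\begin{equation}\label{eq:alpha}
|\alpha|_\omega^2=\rho\,\bigl(|a|^2+|b|^2+|\bar za+\bar wb|^2\bigr)
\qquad\text{for }\alpha=a\,d\bar z+b\,d\bar w.
\end{equation}
On an open set $\Omega\subset\C^2$, the norms of $(2,0)$-forms and $(2,1)$-forms are therefore
\begin{equation}\label{eq:norms}
\|u\,dz\wedge dw\|^2=\int_\Omega|u|^2\,dV,\qquad
\|\alpha\wedge dz\wedge dw\|^2=\int_\Omega|\alpha|_\omega^2\,dV .
\end{equation}

\begin{lemma}\label{le:pointwise}
We have $|\alpha|^2_\omega\le\rho^2(|a|^2+|b|^2)$ on $\C^2$, and $|\alpha|_\omega^2\ge\frac12\sigma^2|a|^2$ on $\hb^+$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:alpha} and the Cauchy--Schwarz inequality. For the second, write $\bar za=(\bar za+\bar wb)-\bar wb$. Since $|w|<1$, we get $|z|^2|a|^2\le2\bigl(|\bar za+\bar wb|^2+|b|^2\bigr)$. Hence $|\alpha|_\omega^2\ge\rho\,(1+\frac12|z|^2)|a|^2\ge\frac12\sigma^2|a|^2$.
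\end{proof}

We shall use the following standard criterion in both directions.

\begin{lemma}\label{le:criterion}
Suppose that $\dbar\colon L^2_{2,0}(\Omega)\to L^2_{2,1}(\Omega)$ is injective. Its range is closed if and only if there is a constant $C$ with $\|\Phi\|\le C\|\dbar\Phi\|$ for all $\Phi\in\dom(\dbar)$.
\end{lemma}

\begin{proof}
The operator $\dbar$ is closed. If its range is closed, its inverse is bounded by the closed graph theorem. Conversely, assume the estimate and let $\dbar\Phi_\nu\to f$. Then $\Phi_\nu$ is a Cauchy sequence, and its limit $\Phi$ satisfies $\dbar\Phi=f$.
\end{proof}

Finally, we fix a smooth radial function $\chi\colon\C\to[0,1]$ with $\chi(z)=1$ for $|z|\le\frac12$ and $\chi(z)=0$ for $|z|\ge1$.

\section{Closed range property for $\dbar$ on the Hartogs triangles}\label{sec:closed}

Exchanging $Z_1$ and $Z_2$ is a holomorphic isometry which exchanges $\hb^+$ and $\hb^-$. Thus each statement below need only be proved for one of them.

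\begin{theorem}\label{th:closed}
Every $\Phi\in L^2_{2,0}(\hb^\pm)\cap\dom(\dbar)$ satisfies
\begin{equation}\label{eq:main}
\|\Phi\|\le5\,\|\dbar\Phi\|.
\end{equation}
In particular, $\dbar\colon L^2_{2,0}(\hb^\pm)\to L^2_{2,1}(\hb^\pm)$ has closed range.
\end{theorem}

\begin{corollary}\label{co:Hausdorff}
The space $H^{2,1}_{L^2}(\hb^\pm)$ is Hausdorff.
\end{corollary}

\begin{proof}
It is the quotient of a Hilbert space by a closed subspace.
\end{proof}

The theorem needs one lemma. It is a version, with a parameter, of the classical fact that a $(1,1)$-form on $\CP^1$ is $\dbar$-exact precisely when its integral vanishes.

\begin{lemma}\label{le:line}
Suppose that $\sigma a\in L^2(\C\times D,dV)$. The equation $u_{\bar z}=a$ has a solution $u\in L^2(\C\times D,dV)$ if and only if
\begin{equation}\label{eq:mean}
\int_\C a(z,w)\,dA(z)=0\qquad\text{for almost every }w\in D.
\end{equation}
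The solution is then unique, and
\begin{equation}\label{eq:line}
\int_{\C\times D}|u|^2\,dV\le(2\pi+4)\int_{\C\times D}\sigma^2|a|^2\,dV.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform in the first variable,
\[
\hat a(\xi,w)=\frac1{2\pi}\int_\C e^{-i\Re(z\bar\xi)}a(z,w)\,dA(z),\qquad \xi\in\C,
\]
is unitary on $L^2(\C\times D,dV)$. For $u$ in this space, the equation $u_{\bar z}=a$ is equivalent to $i\xi\hat u=2\hat a$ almost everywhere. So we must decide when $2\hat a/\xi$ is square integrable, and estimate its norm.

Let $N(w)^2=\int_\C\sigma^2|a(z,w)|^2\,dA(z)$, and fix $w$ with $N(w)<\infty$. Then $a(\cdot,w)$ is integrable. Since $|e^{it}-1|^2\le2|t|$ for real $t$ and $\int_\C|z|\sigma^{-2}dA=\pi^2/2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Holder}
|\hat a(\xi,w)-\hat a(0,w)|^2
\le\frac{N(w)^2}{4\pi^2}\int_\C\frac{2|z||\xi|}{\sigma^2}\,dA(z)
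=\frac{|\xi|}4N(w)^2 .
\end{equation}
Thus $(\hat a(\xi,w)-\hat a(0,w))/\xi$ is square integrable near $\xi=0$, while $1/\xi$ is not. If an $L^2$ solution exists, it follows that $\hat a(0,w)=0$ for almost every $w$. This is \eqref{eq:mean}.

Conversely, suppose that $\hat a(0,w)=0$. Using \eqref{eq:Holder} for $|\xi|<1$ and Plancherel's theorem for $|\xi|\ge1$, we obtain
\[
\int_\C\frac{4|\hat a|^2}{|\xi|^2}\,dA(\xi)
\le N(w)^2\int_{|\xi|<1}\frac{dA(\xi)}{|\xi|}+4\int_\C|a|^2\,dA(z)
\le(2\pi+4)N(w)^2 .
\]
Integration in $w$ gives the existence of $u$ and the bound \eqref{eq:line}.
\end{proof}

\subsection{Proof of Theorem \ref{th:closed}}
Write $\Phi=u\,dz\wedge dw$ on $\hb^+$ and let $a=u_{\bar z}$. By \eqref{eq:norms} and Lemma \ref{le:pointwise}, we have $u\in L^2(\C\times D,dV)$ and $\int\sigma^2|a|^2\,dV\le2\|\dbar\Phi\|^2$. Lemma \ref{le:line} now gives
\[
\|\Phi\|^2\le(4\pi+8)\|\dbar\Phi\|^2\le25\,\|\dbar\Phi\|^2 .
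\]
So $\dbar$ is injective, and its range is closed by Lemma \ref{le:criterion}. \qed

\begin{remark}
The assertion cannot be saved by changing the Hermitian metric on $\CP^2$, since all such metrics give equivalent norms. Nor can it be saved by using the strong or the minimal extension of $\dbar$, since \eqref{eq:main} passes to every closed restriction. The range does fail to be closed for the \emph{Euclidean} metric on $\C\times D$, as the forms $\chi(z/R)\,dz\wedge dw$ show when $R\to\infty$. That metric does not extend to $\CP^2$ and is not the one used in \cite{Sh25}.
\end{remark}

\subsection{The cohomology group}
Let $A^2(D)$ be the space of square integrable holomorphic functions on $D$. For $f=(a\,d\bar z+b\,d\bar w)\wedge dz\wedge dw$ in $L^2_{2,1}(\hb^+)$, define
\[
Mf(w)=\int_\C a(z,w)\,dA(z).
\]

\begin{theorem}\label{th:Bergman}
The map $M$ induces a topological isomorphism
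\[
H^{2,1}_{L^2}(\hb^+)\cong A^2(D).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:alpha} and Lemma \ref{le:pointwise}, the functions $\sigma a$ and $b$ lie in $L^2(dV)$. Since $\int_\C\sigma^{-2}dA=\pi$, the function $a$ is integrable on $\C\times D$, and $\int_D|Mf|^2dA\le2\pi\|f\|^2$.

Let $\dbar f=0$, that is, $a_{\bar w}=b_{\bar z}$. For $\psi\in C_0^\infty(D)$ and $R>0$,
\[
\int a\,\chi(z/R)\,\psi_{\bar w}(w)\,dV=\int b\,R^{-1}\chi_{\bar z}(z/R)\,\psi(w)\,dV .
\]
The function $R^{-1}\chi_{\bar z}(z/R)$ is supported in $|z|\ge R/2$, and its norm in $L^2(\C)$ does not depend on $R$. So the right side tends to $0$ as $R\to\infty$. The left side tends to $\int_D Mf\,\psi_{\bar w}\,dA$. Hence $Mf\in A^2(D)$.

For $h\in A^2(D)$, consider the form $f_h=\pi^{-1}\sigma^{-2}h(w)\,d\bar z\wedge dz\wedge dw$, which up to a constant is the one used in \cite[Theorem 1.5]{Ch26}. It is $\dbar$-closed, it lies in $L^2$ by Lemma \ref{le:pointwise}, and $Mf_h=h$. Thus $M$ maps the $\dbar$-closed forms onto $A^2(D)$.

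If $f$ is in the range of $\dbar$, then $Mf=0$ by Lemma \ref{le:line}. Conversely, suppose that $\dbar f=0$ and $Mf=0$. Lemma \ref{le:line} gives $u\in L^2(dV)$ with $u_{\bar z}=a$. The distribution $g=u_{\bar w}-b$ satisfies $g_{\bar z}=0$. Pairing it in the variable $w$ with $\psi\in C_0^\infty(D)$, we find that
\[
z\longmapsto-\int_D\bigl(u\,\psi_{\bar w}+b\,\psi\bigr)\,dA(w)
\]
is an entire function in $L^2(\C)$, hence zero. Therefore $g=0$ and $f=\dbar(u\,dz\wedge dw)$. The open mapping theorem completes the proof.
\end{proof}

\subsection{Sobolev cohomology and the argument of \cite{Sh25}}
Let $W^1$ be the Sobolev space of order one, and let $H^{0,1}_{W^1}$ be the space of $\dbar$-closed $(0,1)$-forms in $W^1$ modulo those of the form $\dbar u$ with $u\in W^1$. The argument in \cite{Sh25} has three steps:
\begin{enumerate}
\item closed range implies $H^{0,1}_{W^1}(\hb^\pm)=0$ (Lemma 5.3 there);
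\item this vanishing implies that the holomorphic functions in $W^1(\hb^+)$ separate points (Lemma 5.4 there);
\item these functions do not separate points (a result of \cite{CS12}).
\end{enumerate}
Steps (1) and (3) are correct. We reprove them to show that the statement in (2), and not only its proof, is wrong. The proof of (1) is essentially Shaw's. It uses \cite[Theorem 2.12]{BFLS22}: every $W^1$ function on $T=\{|z_1|<|z_2|<1\}$ extends to a $W^1$ function on $\C^2$.

\begin{corollary}\label{co:W1}
We have $H^{0,1}_{W^1}(\hb^\pm)=0$. However, every holomorphic function in $W^1(\hb^+)$ is independent of $z$.
\end{corollary}

\begin{proof}
Let $f\in W^1_{0,1}(\hb^-)$ be $\dbar$-closed. Near the vertex $\hb^-$ coincides with $T$ in suitable coordinates, and elsewhere its boundary is smooth. By a partition of unity, $f$ extends to $\tilde f\in W^1_{0,1}(\CP^2)$. The form $g=\dbar\tilde f$ is in $L^2$ and vanishes almost everywhere outside $\hb^+$. By \eqref{eq:main}, every smooth $(2,0)$-form $\Phi$ on $\CP^2$ satisfies
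\[
\Bigl|\int_{\CP^2} g\wedge\Phi\Bigr|\le C\|g\|\,\|\dbar\Phi\|_{L^2(\hb^+)} .
\]
The Hahn--Banach and Riesz theorems give $v\in L^2_{0,1}(\hb^+)$ such that $\int g\wedge\Phi=\int_{\hb^+}v\wedge\dbar\Phi$ for all such $\Phi$. This means that $v$, extended by zero, solves $\dbar v=g$ on $\CP^2$. Since $H^{0,1}(\CP^2)=0$, Hodge theory gives $U\in W^1(\CP^2)$ with $\dbar U=\tilde f-v$. On $\hb^-$ we have $\dbar U=f$.

Now let $h\in W^1(\hb^+)$ be holomorphic. Lemma \ref{le:pointwise} applied to $\dbar\bar h$, together with $dV_\omega\ge\frac18\sigma^{-3}dV$ on $\hb^+$, gives $\int\sigma^{-1}|h_z|^2\,dV<\infty$. The means of $|h_z(\cdot,w)|^2$ over the circles $|z|=r$ are nondecreasing in $r$, and $\int_\C\sigma^{-1}dA=\infty$. Hence $h_z=0$.
\end{proof}

The proof of (2) in \cite{Sh25} takes a smooth conic $\{P=0\}$, a function $h$ holomorphic near part of it, and a cutoff function $\eta$. It solves $\dbar u=h\,\dbar\eta/P$ in $W^1(\hb^+)$ and then forms $\eta h-Pu$. But the homogeneous quadratic polynomial $P$ is a section of $\mathcal O(2)$. So $h\,\dbar\eta/P$ has values in $\mathcal O(-2)$, and the vanishing of the scalar group $H^{0,1}_{W^1}$ does not apply to it. If $P$ is replaced by the function $P/Z_2^2$, the last step fails instead: this function is unbounded near the vertex, and multiplication by it does not preserve $W^1(\hb^+)$.

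In summary, Theorem 5.1, Corollary 5.2, Lemma 5.4 and Corollary 5.5 of \cite{Sh25} do not hold. The infinite dimensionality of $H^{2,1}_{L^2}(\hb^\pm)$ stated there is confirmed by Theorem \ref{th:Bergman}.

\section{Non-closed range property for $\dbar$ on $\{\Re(zw)>0\}$}\label{sec:nonclosed}

We now prove the corrected statement. Let
\[
\Omega^\pm=\{(z,w)\in\C^2:\pm\Re(zw)>0\}\subset\CP^2 .
\]
The isometry $(z,w)\mapsto(-z,w)$ exchanges these two sets. As in \cite{Sh25}, a domain is called pseudoconcave if the complement of its closure is pseudoconvex.

\begin{theorem}\label{th:nonclosed}
The set $\Omega^+$ is a pseudoconvex and pseudoconcave domain in $\CP^2$, and the range of $\dbar\colon L^2_{2,0}(\Omega^+)\to L^2_{2,1}(\Omega^+)$ is not closed.
\end{theorem}

\begin{corollary}
The space $H^{2,1}_{L^2}(\Omega^+)$ is not Hausdorff. In particular, without the Lipschitz hypothesis in Theorem \ref{th:Lip}, even closed range can fail.
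\end{corollary}

\begin{proof}
The quotient of a Hilbert space by a subspace which is not closed is not Hausdorff.
\end{proof}

We first check the elementary properties of $\Omega^\pm$. The second is proved in the same way as its analogue for $\hb^+$ in \cite[Lemma 4.3(1)]{Sh25}.

\begin{lemma}\label{le:Omega}
The following statements hold.
\begin{enumerate}
\item The sets $\Omega^\pm$ are connected and Stein, and $\Omega^-=\CP^2\setminus\overline{\Omega^+}$.
\item The only holomorphic form in $L^2_{2,0}(\Omega^+)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\zeta=zw$, the map $(z,w)\mapsto(z,\zeta)$ is a biholomorphism of $\Omega^+$ onto $\C^*\times\{\Re\zeta>0\}$, which is connected and Stein. In homogeneous coordinates $\Omega^\pm=\{\pm r>0\}$, where $r=\Re(Z_0Z_1\overline Z_2^{\,2})$. The function $r$ is harmonic and nonconstant on $\C^3$, so it takes both signs near each of its zeros. Hence $\overline{\Omega^+}=\{r\ge0\}$, which proves (1).

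Let $u\,dz\wedge dw=(u/z)\,dz\wedge d\zeta$ be holomorphic and square integrable. For almost every $\zeta$, the function $u/z$ is holomorphic and square integrable on $\C^*$. The terms of its Laurent series are orthogonal on circles, and no power of $z$ is in $L^2(\C^*)$. Hence $u=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:nonclosed}}
By Lemma \ref{le:Omega}, the domain $\Omega^+$ is pseudoconvex and pseudoconcave, and $\dbar$ is injective on $L^2_{2,0}(\Omega^+)$. It remains to show that the estimate in Lemma \ref{le:criterion} fails. For $0<\eps<1$ let
\[
\Phi_\eps=\chi(z)\,\chi(w)\,(zw)^{\eps-1}\,dz\wedge dw .
\]
Here we use the principal branch of the power, which is holomorphic on $\Omega^+$. Put
\[
I_\eps=\int_\C\chi^2\,|z|^{2\eps-2}\,dA,\qquad
J_\eps=\int_\C|\chi_{\bar z}|^2\,|z|^{2\eps-2}\,dA .
\]
Then $\pi/(4\eps)\le I_\eps\le\pi/\eps$. On the other hand $J_\eps\le4\int_\C|\chi_{\bar z}|^2dA$, because $\chi_{\bar z}$ vanishes for $|z|<\frac12$.

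A function which is even in $z$ has the same integral over $\Omega^+$ and $\Omega^-$, and these two sets fill $\C^2$ up to measure zero. Moreover $\rho\le3$ wherever $\chi(z)\chi(w)$ or its derivatives are nonzero. So \eqref{eq:norms} and Lemma \ref{le:pointwise} give
\[
\|\Phi_\eps\|^2=\tfrac12I_\eps^2,\qquad \|\dbar\Phi_\eps\|^2\le9\,I_\eps J_\eps .
\]
Thus $\Phi_\eps\in\dom(\dbar)$, and $\|\dbar\Phi_\eps\|^2/\|\Phi_\eps\|^2\le18J_\eps/I_\eps\to0$ as $\eps\to0$. The range of $\dbar$ is not closed. \qed

\begin{remark}
Both $\hb^+$ and $\Omega^+$ are swept out by a pencil of curves. For $\hb^+$ the curves are lines, and Lemma \ref{le:line} holds uniformly on them. For $\Omega^+$ they are the conics $zw=\zeta$, which degenerate to a pair of lines at the boundary value $\zeta=0$. The forms $\Phi_\eps$ concentrate at the node of this pair.
\end{remark}

\section{Open problems}\label{sec:problems}

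The groups $H^{p,q}_{L^2}(\hb^\pm)$ with $q>0$ are now all known. They vanish for $(p,q)\ne(2,1)$ by \cite[Corollary 1.4]{Ch26} and \cite[Theorem 1.1 and Corollary 2.3]{Ta26}, and the remaining one is given by Theorem \ref{th:Bergman}. We do not know the answers to the following questions.

\begin{problem}[\textbf{Closed Range in $\CP^2$}]
Characterize the pseudoconvex domains $\Omega\subset\CP^2$ on which $\dbar\colon L^2_{2,0}(\Omega)\to L^2_{2,1}(\Omega)$ has closed range.
\end{problem}

Theorems \ref{th:closed} and \ref{th:nonclosed} show that both cases occur among domains which are also pseudoconcave and carry no nonzero $L^2$ holomorphic $(2,0)$-form.

\begin{problem}[\textbf{Sobolev Cohomology}]
Compute $H^{0,1}_{W^1}(\Omega^+)$.
\end{problem}

The Hartogs triangle was offered in \cite[Section 6]{Sh25} as a pseudoconvex domain on which this group is nonzero. Corollary \ref{co:W1} rules it out, and $\Omega^+$ is a natural candidate to replace it.

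\end{document}
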